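\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\op}{\mathrm{op}}

\title{Short proofs of limit theorems for nonlinear functionals\\ of Volterra processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Darses, Nourdin and Nualart proved that the integrated Wick powers of the
difference quotients of a Volterra process converge in the space of Hida
distributions. We deduce this theorem, with convergence in a Hilbert norm, from
the fundamental theorem of calculus and H\"older's inequality. We also give an
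elementary proof of their central limit theorem for the L\'evy area of
fractional Brownian motion with $H\le 1/4$: the variance of the regularized area
diverges while its operator norm stays bounded. The same arguments correct one
of their statements about the forward integral.
\end{abstract}

\section{Introduction}\label{intro}

Let $T>0$, let $W$ be a Brownian motion and let $B_t=\int_0^tK(t,r)\dd W_r$ be a
Volterra process. Given an integer $k\ge1$ and $\e>0$, put
\[
Q_\e(u)=\frac{B_{u+\e}-B_u}{\e},\qquad
G_\e=\int_0^TQ_\e(u)^{\diamond k}\dd u,
\]
where $\diamond$ is the Wick product. The main theorem of Darses, Nourdin and
Nualart \cite[Proposition~4]{DNN} states that, under three conditions on $K$
recalled in Section~\ref{volterra},
\begin{equation}\label{main}
G_\e\xrightarrow[\e\to0]{(\cS)^*}\int_0^T\dot B_u^{\diamond k}\dd u .
\end{equation}
Here $(\cS)^*$ is the space of Hida distributions and $\dot B$ is the
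generalized derivative constructed by Nualart \cite{N}. The theorem covers the
fractional Brownian motion (fBm) with Hurst index $H>\frac12-\frac1k$.

Our first aim is to simplify the proof of \eqref{main}. The argument of
\cite{DNN}, the only one we know of, computes the $S$-transform of $Q_\e$
through a chain of integrations by parts. It then dominates the result by means
of a maximal function and bounds on Hermite functions, and concludes with the
characterization and convergence theorems for $S$-transforms. None of these
tools is needed. Differentiating the covariance $E[B_tW_\theta]$ in $t$ shows
that $B$ is a primitive of $\dot B$ in a Hilbert space. Hence $Q_\e$ is a moving
average of $\dot B$ and converges to it in $L^k$, and H\"older's inequality gives
\eqref{main}. In terms of $S$-transforms, the statement on the primitive is
identity (3.7) of \cite{DNN}, of which we give a shorter proof. Bochner
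integration of Hida distributions is standard; see Kuo \cite{Kuo} and, for
derivatives of Gaussian processes, Lebovits \cite{L}.

Our second aim concerns the result of \cite{DNN} with the longest proof,
Theorem~13. For two independent copies $B^{(1)},B^{(2)}$ of $B$, with difference
quotients $Q^{(1)}_\e,Q^{(2)}_\e$, define
\begin{gather*}
\breve G_\e=\int_0^T\Bigl(\int_0^uQ^{(1)}_\e(s)\dd s\Bigr)Q^{(2)}_\e(u)\dd u,\\
\widetilde G_\e=\int_0^TB^{(1)}_uQ^{(2)}_\e(u)\dd u,\qquad
\widehat G_\e=\int_0^TQ^{(1)}_\e(u)Q^{(2)}_\e(u)\dd u .
\end{gather*}
Suppose that $B$ is an fBm. We write $F_\e\Rightarrow\mathscr N(0,\sigma^2)$ if
$(B^{(1)},B^{(2)},F_\e)$ converges in law in $C([0,T])^2\times\R$, as $\e\to0$,
to $(B^{(1)},B^{(2)},N)$, where $N\sim\mathscr N(0,\sigma^2)$ is independent of
$(B^{(1)},B^{(2)})$. Let
\begin{equation}\label{rho}
\begin{gathered}
\rho(x)=\tfrac12\bigl(|x+1|^{2H}+|x-1|^{2H}-2|x|^{2H}\bigr),\\
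w(x)=2\int_0^x\rho(s)\dd s=\int_0^1\bigl(|x+s|^{2H}-|x-s|^{2H}\bigr)\dd s .
\end{gathered}
\end{equation}
We shall prove the following:
\begin{itemize}
\item if $H<1/4$, then
\begin{equation}\label{sub}
\e^{1/2-2H}\breve G_\e\Rightarrow\mathscr N(0,T\breve\sigma_H^2),\qquad
\e^{1/2-2H}\widetilde G_\e\Rightarrow\mathscr N(0,T\widetilde\sigma_H^2),
\end{equation}
with $\breve\sigma_H^2=\frac12\int_0^\infty w(x)^2\dd x>0$ and
$\widetilde\sigma_H^2=H\int_0^\infty x^{2H-1}w(x)\dd x>0$;
\item if $H=1/4$, then
\begin{equation}\label{crit}
\frac{\breve G_\e}{\sqrt{\log(1/\e)}}\Rightarrow\mathscr N(0,T/8),\qquad
\frac{\widetilde G_\e}{\sqrt{\log(1/\e)}}\Rightarrow\mathscr N(0,T/8);
\end{equation}
\item if $H>1/4$, then $\breve G_\e$ and $\widetilde G_\e$ converge in
$L^2(\Omega)$ to $\int_0^TB^{(1)}_u\diamond\dot B^{(2)}_u\dd u$.
\end{itemize}
The assertions on $\breve G_\e$ are those of \cite{DNN}. The assertions on
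$\widetilde G_\e$ sharpen \cite[Theorem~12]{DNN} and correct
\cite[Proposition~11(1)]{DNN}, which puts the threshold at $1/2$; see
Remark~\ref{compare}.

The threshold $1/4$ was discovered by Coutin and Qian \cite{CQ}. Below it,
Unterberger \cite{U} obtained a Brownian limit for an analytic regularization of
the area by analyzing all its connected moments. The proof in \cite{DNN}
conditions on one component and estimates a fourfold integral. Hairer \cite{H}
treats $H\le1/4$ within a much stronger theorem on differential equations.

Our proof computes no moment beyond the second, and it treats $H<1/4$ and
$H=1/4$ together. It rests on the fact that, for every $H$, the area is a
\emph{bounded} bilinear form on the Cameron--Martin space. A Gaussian bilinear
form with bounded operator norm is asymptotically normal as soon as its variance
diverges. Both ingredients are known, and what we add is their combination,
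together with a simple exact formula for the variance. The boundedness follows
from the variation embedding of Friz and Victoir \cite{FV} and Young's
inequality \cite{Y}; our direct proof is a special case of the duality argument
in \cite{FGGR}. The normality criterion is a second-chaos case of the theorems
of Nualart--Peccati \cite{NP} and Peccati--Tudor \cite{PT}, and we prove it
directly as well. The dyadic expansion that we use is classical, see for
instance \cite{CQ,FP}. The operator attached to the area is studied for $H>1/4$
in \cite{FU,Ka}.

Section~\ref{prelim} fixes the white noise notation, and Section~\ref{volterra}
proves \eqref{main} and its bidimensional version. Section~\ref{fbm} specializes
to fBm and settles convergence in $L^2(\Omega)$. Section~\ref{law} proves
\eqref{sub}, \eqref{crit} and their analogues for $\widehat G_\e$. No result of
\cite{DNN} is used. The classical Breuer--Major theorem for $G_\e$, which is
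also reproved in \cite{DNN}, is neither needed nor reproved here.

\section{White noise preliminaries}\label{prelim}

We work on the white noise space $\Omega=\cS'(\R)$, with its two-sided Brownian
motion $W$ and multiple integrals $I_n$; see \cite{Kuo}. The letter $M$ denotes
a finite constant which may change from line to line.

Let $A=-\mathrm d^2/\mathrm dx^2+1+x^2$ and $|\xi|_p=\|A^p\xi\|_{L^2(\R)}$. These
norms increase with $p$ and generate the topology of the Schwartz space
$\cS(\R)$. We can therefore fix $p>0$ such that
\begin{equation}\label{sob}
\|\xi\|_\infty+\|\xi'\|_\infty\le M|\xi|_p,\qquad \xi\in\cS(\R).
\end{equation}
The Hilbert space $(\cS)_{-p}$ consists of the series $\Phi=\sum_nI_n(\phi_n)$,
with symmetric kernels, such that $\|\Phi\|_{-p}^2=\sum_nn!\,|\phi_n|_{-p}^2$ is
finite. The inclusions $L^2(\Omega)\subset(\cS)_{-p}\subset(\cS)^*$ are
continuous. The $S$-transform
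$S\Phi(\xi)=\sum_n\langle\phi_n,\xi^{\otimes n}\rangle$ turns Wick products into
ordinary products.

Let $\cX$ be the first chaos of $(\cS)_{-p}$. It is a separable Hilbert space,
which $S$ identifies isometrically with the dual of $(\cS(\R),|\cdot|_p)$. We
need two facts about $\cX$-valued functions.

\begin{itemize}
\item[(a)] \emph{The $k$-linear map
\[
\Pi(X_1,\dots,X_k)=\int_0^TX_1(u)\diamond\dots\diamond X_k(u)\dd u
\]
is continuous from $L^k([0,T];\cX)^k$ to $(\cS)_{-p}$.}
Indeed, $I_1(f_1)\diamond\dots\diamond I_1(f_k)=I_k(f_1\otimes\dots\otimes f_k)$
has norm at most $\sqrt{k!}\prod_j|f_j|_{-p}$. By H\"older's inequality, the
Bochner integral exists and has norm at most $\sqrt{k!}\prod_j\|X_j\|_{L^k}$.
\item[(b)] \emph{If $X\in L^k([0,T'];\cX)$ with $T'>T$, then
$u\mapsto\frac1\e\int_u^{u+\e}X(t)\dd t$ converges to $X$ in $L^k([0,T];\cX)$.}
Indeed, the error is at most $\sup_{0<h\le\e}\|X(\cdot+h)-X\|_{L^k}$, and
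translations are continuous in $L^k$.
\end{itemize}

\section{Convergence for Volterra processes}\label{volterra}

\subsection{One-dimensional case}

Let $B_t=\int_0^tK(t,r)\dd W_r$, where $K(t,\cdot)\in L^2([0,t])$ for each $t>0$.
Set
\[
m(t)=\int_0^tK(t,r)\dd r,\qquad
C(t)=|m'(t)|+\int_0^t|\partial_tK(t,r)|\,(t-r)\dd r .
\]
The hypotheses of \cite{DNN} are the following.
\begin{itemize}
\item[$(\mathrm H_1)$] $K$ is of class $C^1$ on $\{0<r<t\}$, and the integral in
$C(t)$ is finite for each $t>0$.
\item[$(\mathrm H_2)$] $m$ is of class $C^1$ on $(0,\infty)$.
\item[$(\mathrm H_3^k)$] For some $\e_0>0$, the function
$D(t)=\sup_{0<\e\le\e_0}\frac1\e\int_t^{t+\e}C(s)\dd s$ is in $L^k([0,T'])$ for
all $T'>0$.
\end{itemize}
By Lebesgue's differentiation theorem, $C\le D$ almost everywhere. We shall use
$(\mathrm H_3^k)$ only through the resulting condition
\begin{equation}\label{CLk}
C\in L^k([0,T'])\quad\text{for some }T'>T.
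\end{equation}
As in \cite{N,DNN}, let
\[
K_+\xi(t)=m'(t)\xi(t)+\int_0^t\partial_tK(t,r)\bigl(\xi(r)-\xi(t)\bigr)\dd r .
\]
By \eqref{sob}, $|K_+\xi(t)|\le MC(t)|\xi|_p$. Thus $S\dot B_t(\xi)=K_+\xi(t)$
defines $\dot B_t\in\cX$, with $\|\dot B_t\|_{-p}\le MC(t)$. The map
$t\mapsto\dot B_t$ is weakly measurable, hence measurable since $\cX$ is
separable.

\begin{lem}\label{ftc}
Assume $(\mathrm H_1)$ and $(\mathrm H_2)$. If $0<a<b$ and $C\in L^1([0,b])$,
then $B_b-B_a=\int_a^b\dot B_t\dd t$ in $\cX$.
\end{lem}

\begin{proof}
For $t,\theta>0$, put
\[
\Gamma(t,\theta)=E[B_tW_\theta]=\int_0^{t\wedge\theta}K(t,r)\dd r,\qquad
\gamma(t,\theta)=
\begin{cases}
m'(t),&t\le\theta,\\
\int_0^\theta\partial_tK(t,r)\dd r,&t>\theta.
\end{cases}
\]
Integrating first in $\theta$, we see that
\begin{equation}\label{ton}
\iiint_{0<r<\theta<t<b}|\partial_tK(t,r)|\dd r\dd\theta\dd t\le\int_0^bC(t)\dd t<\infty .
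\end{equation}
So, for almost every $\theta$, the function $\partial_tK$ is integrable on
$\{(t,r):0<r<\theta<t<b\}$. For these $\theta$,
\begin{equation}\label{Gam}
\Gamma(b,\theta)-\Gamma(a,\theta)=\int_a^b\gamma(t,\theta)\dd t .
\end{equation}
When $b\le\theta$, this is the fundamental theorem of calculus for $m$. When
$\theta\le a$, it is the same theorem for $K(\cdot,r)$, integrated over
$r\in(0,\theta)$. When $a<\theta<b$, split $[a,b]$ at $\theta$.

Now let $\xi\in\cS(\R)$. Integrating again first in $\theta$, we have
\[
-\int_0^\infty\Gamma(t,\theta)\xi'(\theta)\dd\theta=\int_0^tK(t,r)\xi(r)\dd r=SB_t(\xi),
\qquad
-\int_0^\infty\gamma(t,\theta)\xi'(\theta)\dd\theta=K_+\xi(t).
\]
Integrating \eqref{Gam} against $-\xi'$ therefore gives
$S(B_b-B_a)(\xi)=\int_a^bS\dot B_t(\xi)\dd t$, which is the claim. Fubini's
theorem applies by $(\mathrm H_1)$, $(\mathrm H_2)$ and \eqref{ton}, because
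$\xi'$ is bounded and integrable.
\end{proof}

The main theorem follows at once.

\begin{theo}\label{thmain}
Let $k\ge1$. Assume $(\mathrm H_1)$, $(\mathrm H_2)$ and either
$(\mathrm H_3^k)$ or merely \eqref{CLk}. Then, as $\e\to0$,
\[
\int_0^T\Bigl(\frac{B_{u+\e}-B_u}{\e}\Bigr)^{\diamond k}\dd u
\longrightarrow\int_0^T\dot B_u^{\diamond k}\dd u
\]
in the norm of $(\cS)_{-p}$, and hence in $(\cS)^*$.
\end{theo}

\begin{proof}
By \eqref{CLk}, $\dot B\in L^k([0,T'];\cX)$. By Lemma~\ref{ftc},
$Q_\e(u)=\frac1\e\int_u^{u+\e}\dot B_t\dd t$ for $0<u\le T$ and $\e\le T'-T$. So
$Q_\e\to\dot B$ in $L^k([0,T];\cX)$ by (b), and
$\Pi(Q_\e,\dots,Q_\e)\to\Pi(\dot B,\dots,\dot B)$ by (a).
\end{proof}

The limit has $S$-transform $\int_0^T(K_+\xi(u))^k\dd u$, so it is the
distribution denoted by the same symbol in \cite{DNN}.

\subsection{Bidimensional case}

For $t\ge0$, let $W^{(1)}_t=W_t$, $W^{(2)}_t=W_{-t}$ and
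$B^{(i)}_t=\int_0^tK(t,r)\dd W^{(i)}_r$. Everything above applies to $B^{(2)}$
once $\xi$ is replaced by $-\xi(-\,\cdot)$. Write $JX(u)=\int_0^uX(t)\dd t$.

\begin{prop}\label{bid}
Under the hypotheses of Theorem~\ref{thmain} with $k=2$, we have, in
$(\cS)_{-p}$,
\[
\widetilde G_\e\to\Pi(B^{(1)},\dot B^{(2)}),\qquad
\breve G_\e\to\Pi(J\dot B^{(1)},\dot B^{(2)}),\qquad
\widehat G_\e\to\Pi(\dot B^{(1)},\dot B^{(2)}).
\]
If $B^{(1)}_t\to0$ in $\cX$ as $t\downarrow0$, then the first two limits both
equal $\int_0^TB^{(1)}_u\diamond\dot B^{(2)}_u\dd u$.
\end{prop}

\begin{proof}
By Lemma~\ref{ftc}, the limit $B^{(1)}_{0+}$ exists in $\cX$ and
$B^{(1)}=B^{(1)}_{0+}+J\dot B^{(1)}\in L^2([0,T];\cX)$. The product of two
independent centered Gaussian variables is their Wick product. Hence the three
functionals are $\Pi(B^{(1)},Q^{(2)}_\e)$, $\Pi(JQ^{(1)}_\e,Q^{(2)}_\e)$ and
$\Pi(Q^{(1)}_\e,Q^{(2)}_\e)$. Since $Q^{(i)}_\e\to\dot B^{(i)}$ in
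$L^2([0,T];\cX)$ and $J$ is bounded on this space, (a) concludes the proof.
\end{proof}

This is \cite[Proposition~6]{DNN}, where $B^{(1)}_{0+}=0$ is used tacitly. That
condition holds for fBm but is not automatic: for $K(t,r)=1/t$ we have
$C\equiv1/2$ and $SB_{0+}(\xi)=\xi(0)$.

\section{Application to fractional Brownian motion}\label{fbm}

\subsection{One-dimensional case}

From now on, $B$ is an fBm with index $H\in(0,1)$. It is a Volterra process
\cite{DU} whose kernel is $C^1$ on $\{0<r<t\}$, is homogeneous of degree
$H-\frac12$, and satisfies
\[
\partial_tK(t,r)=c_H\bigl(H-\tfrac12\bigr)(t-r)^{H-3/2}(r/t)^{1/2-H}.
\]
By scaling, $m(t)=m(1)t^{H+1/2}$ and $C(t)=c_1t^{H-1/2}+c_2t^{H+1/2}$ with finite
constants. Thus $(\mathrm H_1)$ and $(\mathrm H_2)$ always hold, and \eqref{CLk}
holds for $H>\frac12-\frac1k$. We also have
\begin{equation}\label{cov}
E[Q_\e(s)Q_\e(t)]=\e^{2H-2}\rho\bigl((t-s)/\e\bigr).
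\end{equation}
Here $|\rho|\le1$, and $\rho(x)\sim H(2H-1)|x|^{2H-2}$ at infinity if $H\neq1/2$,
while $\rho$ has compact support if $H=1/2$.

\begin{prop}\label{fbm1}
Let $k\ge2$. If $H>\frac12-\frac1k$, then \eqref{main} holds. The family $G_\e$
converges in $L^2(\Omega)$, necessarily to the same limit, exactly when
$H>1-\frac1{2k}$.
\end{prop}

\begin{proof}
The first assertion is Theorem~\ref{thmain}. The second is classical, and we
include the argument. If $H>1-\frac1{2k}$, then $r(x)=H(2H-1)|x|^{2H-2}$ belongs
to $L^k_{\mathrm{loc}}(\R)$, and
\[
E[G_\e G_\eta]=k!\int_{-T}^T(T-|x|)
\Bigl(\int_{[0,1]^2}r(x+\e s-\eta s')\dd s\dd s'\Bigr)^k\dd x .
\]
By continuity of translations, this has a finite limit as $\e,\eta\to0$, so
$G_\e$ is Cauchy. For the converse, \eqref{cov} gives
\begin{equation}\label{varG}
E[G_\e^2]=k!\,\e^{1-2k(1-H)}\int_\R(T-\e|x|)_+\,\rho(x)^k\dd x .
\end{equation}
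If $H=1-\frac1{2k}$, this diverges logarithmically. If $H<1-\frac1{2k}$, it
diverges because $\rho^k$ is integrable and $\int\rho^k>0$. The last inequality
is clear for $H\ge1/2$, where $\rho\ge0$. For $H<1/2$, the spectral density
$f(\lambda)=c(1-\cos\lambda)|\lambda|^{-1-2H}$ of $\rho$ is bounded, integrable
and positive almost everywhere, so $\int\rho^k=2\pi f^{*k}(0)>0$.
\end{proof}

The $L^2(\Omega)$ limit of $G_\e$ is by definition the Hermite random variable
$Z^{(k)}_T$, so we have recovered \cite[Proposition~9]{DNN}.

\subsection{Bidimensional case}

For $\e\ge0$, define
\begin{equation}\label{avg}
B^{i,\e}_t=\int_0^1\bigl(B^{(i)}_{t+\e s}-B^{(i)}_{\e s}\bigr)\dd s .
\end{equation}
This process has stationary increments and is an average of fBms. It equals
$B^{(i)}$ if $\e=0$, and $JQ^{(i)}_\e$ if $\e>0$. Consequently,
\[
F_{a,\e}=\int_0^TB^{1,a\e}_t\dd B^{2,\e}_t,\qquad a\in\{0,1\},\ \e>0,
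\]
satisfies $F_{0,\e}=\widetilde G_\e$ and $F_{1,\e}=\breve G_\e$.

Let $\delta_n=T2^{-n}$ and $\Delta^n_jx=x((j+1)\delta_n)-x(j\delta_n)$. If $x$ is
continuous with $x(0)=0$, and $y$ is of class $C^1$, then
\begin{equation}\label{dyad}
\int_0^Tx\dd y=\sum_{n\ge1}d_n(x,y),\qquad
d_n(x,y)=\sum_{0\le j<2^{n-1}}\Delta^n_{2j}x\;\Delta^n_{2j+1}y .
\end{equation}
Indeed, $d_n$ is the difference between the left-point Riemann sums of meshes
$\delta_n$ and $\delta_{n-1}$, and the sum of mesh $\delta_0$ vanishes.

\begin{prop}\label{fbm2}
For every $H\in(0,1)$, in $(\cS)^*$, both $\widetilde G_\e$ and $\breve G_\e$ tend
to $\int_0^TB^{(1)}_u\diamond\dot B^{(2)}_u\dd u$, and $\widehat G_\e$ tends to
$\int_0^T\dot B^{(1)}_u\diamond\dot B^{(2)}_u\dd u$. Convergence in $L^2(\Omega)$
holds exactly when $H>1/4$ for the first two families, and exactly when $H>3/4$
for the third.
\end{prop}

\begin{proof}
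The limits in $(\cS)^*$ are given by Proposition~\ref{bid}. Taking $k=2$ in
$G_\e$, we have $E[\widehat G_\e\widehat G_\eta]=\frac12E[G_\e G_\eta]$, so
Proposition~\ref{fbm1} settles the case of $\widehat G_\e$.

By \eqref{avg}, $d_n(B^{1,a\e},B^{2,\e})$ is an average of variables distributed
as $d_n(B^{(1)},B^{(2)})$. Hence
\[
E\bigl[d_n(B^{1,a\e},B^{2,\e})^2\bigr]
\le\delta_n^{4H}\sum_{0\le i,j<2^{n-1}}\rho(2i-2j)^2
\le\begin{cases}M2^{n(1-4H)},&H\le1/2,\\ M2^{n(2-4H)},&H>1/2.\end{cases}
\]
For $H>1/4$, the series \eqref{dyad} for $F_{a,\e}$ thus converges in
$L^2(\Omega)$ uniformly in $\e$. Its $n$th term tends to $d_n(B^{(1)},B^{(2)})$ in
$L^2(\Omega)$. So $F_{a,\e}$ converges to $\sum_nd_n(B^{(1)},B^{(2)})$, that is, to
the limit $\int_0^TB^{(1)}\dd B^{(2)}$ of the dyadic Riemann sums. For $H\le1/4$,
Step~1 in the proof of Theorem~\ref{area} shows that $E[F_{a,\e}^2]\to\infty$.
\end{proof}

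\section{Convergence in law of the L\'evy area and related functionals}\label{law}

For $f\in L^2(\R_+)$, write $W^{(i)}(f)=\int f\dd W^{(i)}$. Let $\mathcal K$ be
the closed subspace of $L^2(\Omega)$ spanned by the products
$W^{(1)}(f)W^{(2)}(g)$. It contains $F_{a,\e}$ and $\widehat G_\e$, and it is
isometric to the space of Hilbert--Schmidt operators on $L^2(\R_+)$. The
operator norm of $F\in\mathcal K$ is
\[
\|F\|_{\op}=\sup_{\|f\|_2,\|g\|_2\le1}\bigl|E[F\,W^{(1)}(f)W^{(2)}(g)]\bigr| .
\]

\begin{lem}\label{clt}
If $F_\e\in\mathcal K$, $E[F_\e^2]\to\sigma^2$ and $\|F_\e\|_{\op}\to0$, then
$F_\e\Rightarrow\mathscr N(0,\sigma^2)$.
\end{lem}

\begin{proof}
The singular value decomposition gives $F_\e=\sum_j\lambda_jX_jY_j$, where the
$X_j,Y_j$ are independent standard Gaussian variables in the first chaos,
$\sum_j\lambda_j^2=E[F_\e^2]$ and $\max_j|\lambda_j|=\|F_\e\|_{\op}$. Fix $Z$ in
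the first chaos of $L^2(\Omega)$ and write
$Z=Z_0+\sum_j(\alpha_jX_j+\beta_jY_j)$, with $Z_0$ independent of all the
$X_j,Y_j$. For $|\lambda|\le1$, a Gaussian integration gives
\begin{align*}
E\bigl[\mathrm e^{\mathrm i(\alpha X_j+\beta Y_j+\lambda X_jY_j)}\bigr]
&=\frac1{\sqrt{1+\lambda^2}}
\exp\Bigl(-\frac{\alpha^2+\beta^2+2\mathrm i\lambda\alpha\beta}{2(1+\lambda^2)}\Bigr)\\
&=\exp\Bigl(-\tfrac12(\alpha^2+\beta^2+\lambda^2)\bigl(1+O(|\lambda|)\bigr)\Bigr),
\end{align*}
with an absolute implied constant. Multiplying over $j$, we get
$E[\mathrm e^{\mathrm i(Z+F_\e)}]\to\mathrm e^{-(E[Z^2]+\sigma^2)/2}$. Applied to
all multiples of $F_\e$, this identifies the finite-dimensional limits.
Tightness holds because the law of $(B^{(1)},B^{(2)})$ is fixed and $F_\e$ is
bounded in $L^2(\Omega)$ as $\e\to0$.
\end{proof}

\begin{theo}\label{area}
The convergences \eqref{sub} hold for $H<1/4$, and \eqref{crit} hold for
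$H=1/4$.
\end{theo}

\begin{proof}
Let $H\le1/4$ and $a\in\{0,1\}$.

\medskip
\emph{Step 1. The variance diverges.}
Let $v_\e(t)=E[(B^{1,\e}_{|t|})^2]$. Then $v_0(t)=|t|^{2H}$, and for $\e>0$ we have
$v_\e(0)=v_\e'(0)=0$ and $E[Q_\e(s)Q_\e(t)]=\frac12v_\e''(t-s)$. By \eqref{cov},
$v_1'=w$ and $v_{a\e}(t)=\e^{2H}v_a(t/\e)$. The last expression in \eqref{rho}
shows that, for $x>0$,
\begin{equation}\label{vprime}
0<v_a'(x)\le Mx^{2H-1},\qquad v_a'(x)\sim2Hx^{2H-1}\quad(x\to\infty).
\end{equation}
By independence and stationarity of the increments,
\begin{align*}
E[F_{a,\e}^2]
&=\frac14\int_{[0,T]^2}\bigl(v_{a\e}(s)+v_{a\e}(t)-v_{a\e}(t-s)\bigr)v_\e''(t-s)\dd s\dd t\\
&=\frac12\int_0^Tv_{a\e}(t)\bigl(v_\e'(T-t)+v_\e'(t)-(T-t)v_\e''(t)\bigr)\dd t .
\end{align*}
The last two terms in the bracket form the derivative of $-(T-t)v_\e'(t)$. An
integration by parts, in which the boundary terms vanish, yields
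\begin{equation}\label{exact}
E[F_{a,\e}^2]=\frac12\int_0^T(T-t)\,v_{a\e}'(t)\,v_\e'(t)\dd t
+\frac12\int_0^Tv_{a\e}(t)\,v_\e'(T-t)\dd t .
\end{equation}
By \eqref{vprime} and scaling, the second integrand lies between $0$ and
$Mt^{2H}(T-t)^{2H-1}$, uniformly in $\e$. Substituting $t=\e x$ in the first
integral, we find
\[
E[F_{a,\e}^2]=\frac{\e^{4H-1}}2\int_0^\infty(T-\e x)_+\,v_a'(x)\,w(x)\dd x+O(1).
\]
If $H<1/4$, then $v_a'w$ is positive and integrable on $(0,\infty)$, so
\[
\e^{1-4H}E[F_{a,\e}^2]\longrightarrow\frac T2\int_0^\infty v_a'(x)w(x)\dd x .
\]
This is $T\widetilde\sigma_H^2$ for $a=0$ and $T\breve\sigma_H^2$ for $a=1$. If
$H=1/4$, then $v_a'(x)w(x)\sim1/(4x)$, so $E[F_{a,\e}^2]\sim\frac T8\log(1/\e)$.

\medskip
\emph{Step 2. The operator norm is bounded.}
Take $\|f\|_2,\|g\|_2\le1$, and set $x(t)=E[B^{1,a\e}_tW^{(1)}(f)]$ and
$y(t)=E[B^{2,\e}_tW^{(2)}(g)]$. By independence,
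\[
E[F_{a,\e}W^{(1)}(f)W^{(2)}(g)]=\int_0^Tx\dd y .
\]
Let $R=\sum_{j\in\mathbb Z}|\rho(j)|$, which is finite since $H<1/2$. For real
numbers $c_0,\dots,c_{2^n-1}$, the Cauchy--Schwarz inequality and \eqref{avg}
give
\begin{align*}
\Bigl(\sum_jc_j\Delta^n_jx\Bigr)^2
&\le E\Bigl[\Bigl(\sum_jc_j\Delta^n_jB^{1,a\e}\Bigr)^2\Bigr]
\le E\Bigl[\Bigl(\sum_jc_j\Delta^n_jB^{(1)}\Bigr)^2\Bigr]\\
&=\delta_n^{2H}\sum_{i,j}c_ic_j\rho(i-j)\le R\,\delta_n^{2H}\sum_jc_j^2 .
\end{align*}
The choice $c_j=\Delta^n_jx$ shows that $\sum_j(\Delta^n_jx)^2\le R\delta_n^{2H}$,
and the same bound holds for $y$. Hence $|d_n(x,y)|\le R\delta_n^{2H}$, and
\eqref{dyad} gives
\[
\|F_{a,\e}\|_{\op}\le R\sum_{n\ge1}\delta_n^{2H}=\frac{RT^{2H}}{2^{2H}-1}.
\]
The normalizing factors in \eqref{sub} and \eqref{crit} tend to zero, so
Lemma~\ref{clt} applies.
\end{proof}

\begin{rem}\label{compare}
(i) Let $\Psi(x)=2|x|^{2H+2}-|x+1|^{2H+2}-|x-1|^{2H+2}$ and
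$\kappa=(2H+1)(2H+2)$. Then $\Psi'=-\kappa w$, $w(0)=0$, and
$\Psi w=O(x^{4H-1})$ at infinity. For $H<1/4$, an integration by parts gives
$\breve\sigma_H^2=\frac1{4\kappa}\int_\R2\rho\,\Psi$, which is the constant of
\cite[(1.11)]{DNN}.

(ii) For $H<1/2$, \cite[Theorem~12]{DNN} states that $\e^{1/2-H}\widetilde G_\e$
has a mixed Gaussian limit, whose conditional variance contains the factor
$\int_0^\infty2\rho$. This factor equals $\lim_{x\to\infty}w(x)=0$. The theorem
therefore says that $\e^{1/2-H}\widetilde G_\e\to0$ in probability, which follows
from Step~1 for $H\le1/4$ and from Proposition~\ref{fbm2} for $1/4<H<1/2$. It
does not imply $E[\widetilde G_\e^2]\to\infty$, as is inferred in
\cite[Proposition~11(1)]{DNN}. By Proposition~\ref{fbm2}, that divergence fails
for $1/4<H<1/2$.
\end{rem}

The same two steps give the remaining limit theorem, \cite[Theorem~14]{DNN}.

\begin{theo}
If $H<3/4$, then
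$\e^{3/2-2H}\widehat G_\e\Rightarrow\mathscr N\bigl(0,T\int_\R\rho^2\bigr)$.
If $H=3/4$, then $\widehat G_\e/\sqrt{\log(1/\e)}\Rightarrow\mathscr N(0,9T/32)$.
\end{theo}

\begin{proof}
By \eqref{cov}, $E[\widehat G_\e^2]=\e^{4H-3}\int_\R(T-\e|x|)_+\rho(x)^2\dd x$. This
gives the stated variances, since $\rho(x)^2\sim9/(64|x|)$ when $H=3/4$.

For $\|f\|_2,\|g\|_2\le1$, put $x(u)=E[Q^{(1)}_\e(u)W^{(1)}(f)]$ and
$y(u)=E[Q^{(2)}_\e(u)W^{(2)}(g)]$. As in Step~2 above,
\[
\Bigl(\int_0^Tx^2\Bigr)^2\le E\Bigl[\Bigl(\int_0^Tx\,Q^{(1)}_\e\Bigr)^2\Bigr]
\le R_\e\int_0^Tx^2,\qquad
R_\e=\e^{2H-1}\int_{-T/\e}^{T/\e}|\rho| .
\]
The same holds for $y$, so
$|E[\widehat G_\e W^{(1)}(f)W^{(2)}(g)]|=|\int_0^Txy|\le R_\e$. Thus
$\|\widehat G_\e\|_{\op}\le R_\e\le M(1+\e^{2H-1})$. After either normalization
this bound tends to zero, and Lemma~\ref{clt} applies.
\end{proof}

\end{document}
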